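\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathbb{S}^1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Second symmetric products in four-space]
{Second symmetric products of the Kuratowski graphs embed in four-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54B20; Secondary 54F15, 57Q35, 05C10}
\keywords{symmetric product, embedding, Kuratowski graph, crossing number, circle-like continuum, solenoid}

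\begin{abstract}
We show that if a finite graph can be drawn in the plane with one crossing, then its second symmetric product embeds in $\R^4$. This applies to $K_5$ and $K_{3,3}$, so the answer to Casta\~neda's question of whether only planar graphs have this property is negative. The embedding is explicit and comes from the group law on a cubic curve. Using inverse limits, we also embed in $\R^4$ the second symmetric product of every circle-like continuum.
\end{abstract}

\maketitle

\section{Introduction}

In 1931 Borsuk and Ulam introduced symmetric products and began to study the Euclidean spaces in which they embed~\cite{BU}. The second symmetric product $F_2(X)$ is the space of nonempty subsets of $X$ with at most two points. For an arc it is a disc and for a circle it is a M\"obius band. The way this band can lie in $\R^3$ is the basis of Vaughan's proof that every Jordan curve contains the vertices of a rectangle, see~\cite{Meyerson}.

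Embeddings into $\R^3$ are rare. Casta\~neda showed that, for a locally connected continuum $X$, the space $F_2(X)$ embeds in $\R^3$ exactly when $X$ embeds in a figure eight~\cite{Castaneda}. In the other direction, $F_2(G)$ is a two-dimensional polyhedron for every finite graph $G$, so it always embeds in $\R^5$.

This leaves dimension four. Molski proved that the second symmetric product of a disc is a $4$-cell~\cite{Molski}. Hence $F_2(X)$ embeds in $\R^4$ whenever $X$ is planar, and one is led to the converse:
\begin{quote}
If $G$ is a finite graph and $F_2(G)$ embeds in $\R^4$, must $G$ be planar?
\end{quote}
This question goes back to Casta\~neda~\cite{Castaneda}; see also the survey~\cite{Illanes}. By Kuratowski's theorem it amounts to deciding whether $F_2(K_5)$ or $F_2(K_{3,3})$ embeds in $\R^4$. As far as we know neither case had been decided, and no nonplanar continuum $X$ with $F_2(X)$ embeddable in $\R^4$ had been described.

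For Cartesian squares the answer is positive. Solving a problem of Menger, Ummel proved that a product of two nonplanar graphs does not embed in $\R^4$~\cite{Ummel}, and M.~Skopenkov later found the embedding dimension of every product of graphs~\cite{Skopenkov}. Symmetric squares behave differently.

\begin{thmI}[Main result]
If a finite graph $G$ has crossing number at most one, then $F_2(G)$ embeds in $\R^4$. In particular, $F_2(K_5)$ and $F_2(K_{3,3})$ embed in $\R^4$.
\end{thmI}

The bound on the crossing number cannot be raised. Outside the locally connected setting, planarity fails to be necessary for a second reason, which applies for instance to all solenoids.

\begin{thmII}
If $X$ is a circle-like continuum, then $F_2(X)$ embeds in $\R^4$.
\end{thmII}

Section~\ref{sec:prelim} fixes the notation and collects what we need about cubic curves and inverse limits. Both theorems are proved in Section~\ref{sec:main}. For Theorem~I we place the graph on a complex cubic curve, and we assign to each pair of points their sum and the slope of their chord. These data determine the pair unless the chord is vertical, and the graph can be placed so that at most one of its chords is vertical. In the same section we show that a $K_7$ minor rules out any embedding. For Theorem~II we approximate by embeddings the self-maps of the M\"obius band induced by maps of the circle. The last section lists some questions that remain open.

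\section{Preliminaries}\label{sec:prelim}

\subsection{The second symmetric product}

A \emph{continuum} is a nonempty compact connected metric space. Graphs are finite and simple, and are regarded as topological spaces. For a metric space $X$, the space $F_2(X)$ carries the Hausdorff metric. It is the quotient of $X\times X$ under $(x,y)\mapsto\{x,y\}$, so we write a singleton as $\{x,x\}$ when convenient.

A map $f\colon X\to Y$ induces the map $F_2(f)\colon\{x,y\}\mapsto\{f(x),f(y)\}$. This construction respects compositions and embeddings.

The map $\{z,w\}\mapsto(z+w,zw)$ is a homeomorphism from $F_2(\C)$ onto $\C^2$. Writing $\C^*=\C\setminus\{0\}$, we use it to identify
\[
M=F_2(\Si)\ \subset\ N=F_2(\C^*)=\C\times\C^*\ \subset\ \C^2=\R^4 .
\]

\subsection{Chords of a cubic curve}

Let $E=\C/(\Z+i\Z)$ and let $\wp$ be its Weierstrass function. We recall the classical description of the group law, see~\cite[Chapters III and VI]{Silverman}. The map $P(u)=(\wp(u),\wp'(u))$ identifies $E$ with a smooth projective cubic. The point $P(0)$ is its only point at infinity, and the affine lines through $P(0)$ are the vertical ones.

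For $u,v\in E$, let $\ell(u,v)$ be the complex line through $P(u)$ and $P(v)$, taken to be the tangent line if $u=v$. It depends continuously on $(u,v)$. Its three intersection points with the cubic, counted with multiplicity, are
\begin{equation}\label{eq:three}
P(u),\qquad P(v),\qquad P(-u-v).
\end{equation}
If $u$, $v$ and $u+v$ are all nonzero, then $\ell(u,v)$ misses $P(0)$ and so has a finite slope $\lambda(u,v)\in\C$. On this domain $\lambda$ is continuous and symmetric.

\begin{lemma}\label{lem:slope}
If $u$, $v$ and $u+v$ are nonzero, then $\{u,v\}$ is determined by $u+v$ and $\lambda(u,v)$.
\end{lemma}

\begin{proof}
The line $\ell(u,v)$ is the line of slope $\lambda(u,v)$ through the affine point $P(-u-v)$. Deleting one copy of that point from the list~\eqref{eq:three} leaves $P(u)$ and $P(v)$.
\end{proof}

This lemma is a form of the well-known fact that addition makes $F_2(E)$ a ruled surface over $E$, see~\cite{Atiyah}.

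\subsection{Approximable maps and inverse limits}

\begin{definition}
A map $\varphi\colon M\to M$ is \emph{approximable} if for every $\varepsilon>0$ there is a continuous injection $h\colon N\to N$ such that $|h(A)-\varphi(A)|<\varepsilon$ for all $A\in M$.
\end{definition}

\begin{remark}\label{rem:comp}
Let $\varphi$ be approximable and let $g\colon N\to\R^4$ be continuous. Since $M$ is compact, the injection $h$ can be chosen so that $g\circ h$ is as close as we like to $g\circ\varphi$ on $M$. In particular, a composition of approximable maps is approximable: approximate the outer map first.
\end{remark}

The next lemma uses the standard method for embedding inverse limits, as in Isbell~\cite{Isbell} and McCord~\cite{McCord}.

\begin{lemma}\label{lem:limit}
Let $X=\varprojlim(\Si,f_k)$, where $k\geq1$. If every $F_2(f_k)$ is approximable, then $F_2(X)$ embeds in $\R^4$.
\end{lemma}

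\begin{proof}
Let $\pi_k\colon F_2(X)\to M$ be induced by the $k$-th projection of $X$, so that $\pi_k=F_2(f_k)\circ\pi_{k+1}$. Consider the compact sets
\[
Q_k=\bigl\{(A,B)\in F_2(X)^2:\ \max_{j\le k}|\pi_j(A)-\pi_j(B)|\geq 1/k\bigr\}.
\]
Every pair with $A\neq B$ lies in some $Q_k$, because the $j$-th projection is injective on the finite set $A\cup B$ for large $j$.

We define continuous injections $g_k\colon N\to\R^4$ by induction, starting with the inclusion $g_1$, and we put $\psi_k=g_k\circ\pi_k$. Once $g_k$ is known, $\psi_k(A)\ne\psi_k(B)$ for all $(A,B)\in Q_k$. So there is $\delta_k\in(0,1]$ with $|\psi_k(A)-\psi_k(B)|\geq\delta_k$ on $Q_k$. By Remark~\ref{rem:comp} we can choose a continuous injection $h_k\colon N\to N$ such that $g_{k+1}=g_k\circ h_k$ satisfies
\[
\sup|\psi_{k+1}-\psi_k|\le 2^{-k-2}\min\{\delta_1,\dots,\delta_k\}.
\]
The maps $\psi_k$ converge uniformly to a map $\psi$, and $\sup|\psi-\psi_k|\le\delta_k/4$. Hence $\psi(A)\neq\psi(B)$ on every $Q_k$. Thus $\psi$ is a continuous injection of the compact space $F_2(X)$.
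\end{proof}

\section{Main Results}\label{sec:main}

We first embed the second symmetric product of one nonplanar continuum, a disc pinched twice. We then show that this continuum contains every graph with one crossing, and we give two limits to any extension of the result. Circle-like continua are treated last.

\subsection{The doubly pinched disc}

\begin{proposition}\label{prop:chord}
Let $Y\subset E\setminus\{0\}$ be compact. Suppose that at most one element $\{u,v\}$ of $F_2(Y)$ satisfies $u+v=0$. Then $F_2(Y)$ embeds in $\R^4$.
\end{proposition}

\begin{proof}
Let $\rho(u)$ be the distance from $u$ to $0$ in the flat torus $E$. Define $\Phi\colon F_2(Y)\to E\times\C$ by
\[
\Phi(\{u,v\})=
\begin{cases}
\left(u+v,\ \rho(u+v)\,\dfrac{\lambda(u,v)}{1+|\lambda(u,v)|}\right) & \text{if } u+v\neq0,\\[2ex]
(0,0) & \text{if } u+v=0 .
\end{cases}
\]
The map $\Phi$ is continuous where $u+v\ne0$. It is also continuous where $u+v=0$, since its second coordinate has modulus at most $\rho(u+v)$.

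Suppose that two pairs have the same image, and hence the same sum. If this sum is $0$, the pairs are equal by hypothesis. Otherwise $\rho$ is positive at the sum. As $z\mapsto z/(1+|z|)$ is injective, the two pairs have the same slope, so they are equal by Lemma~\ref{lem:slope}.

Since $F_2(Y)$ is compact, $\Phi$ is an embedding. Finally,
\[
E\times\C\cong(\Si\times\R)\times(\Si\times\R)\cong\C^*\times\C^*\subset\R^4. \qedhere
\]
\end{proof}

\begin{definition}
Let $a_1,b_1,a_2,b_2$ be four distinct points, in this cyclic order, on the boundary of a closed disc. The \emph{doubly pinched disc} $\mathcal D$ is obtained by identifying $a_1$ with $a_2$, and $b_1$ with $b_2$.
\end{definition}

\begin{theorem}\label{thm:pinched}
The space $F_2(\mathcal D)$ embeds in $\R^4$.
\end{theorem}

\begin{proof}
Write $E=\R^2/\Z^2$ and consider the topological disc
\[
D=\bigl\{(s,t)\in\R^2:\ \sqrt{|s|}+\sqrt{|t|}\le\sqrt{1/2}\,\bigr\}.
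\]
Squaring the defining inequality gives
\begin{equation}\label{eq:cusp}
|s|+|t|\le\tfrac12\qquad\text{on }D,
\end{equation}
with equality only at the four cusps $(\pm\frac12,0)$ and $(0,\pm\frac12)$.

Let $Y$ be the image in $E$ of $(\frac14,\frac14)+D$. The disc $D$ lies in $[-\frac12,\frac12]^2$ and meets the boundary of this square only at the cusps. So the projection to $E$ identifies opposite cusps and nothing else, and $Y\cong\mathcal D$. Also $0\notin Y$, because $(-\frac14,-\frac14)\notin D$.

Now suppose that the points of $Y$ given by $(s,t),(s',t')\in D$ have sum zero. Then
\[
s+s'\equiv\tfrac12\quad\text{and}\quad t+t'\equiv\tfrac12\pmod 1,
\]
so $|s|+|s'|\geq\frac12$ and $|t|+|t'|\geq\frac12$. By~\eqref{eq:cusp} both points are cusps, one on each axis. Since opposite cusps are identified, this describes a single element of $F_2(Y)$. Proposition~\ref{prop:chord} now applies.
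\end{proof}

\subsection{Graphs with one crossing}

\begin{proof}[Proof of Theorem I]
If $G$ is planar, then $F_2(G)\subset F_2(\C)\cong\R^4$. Otherwise, draw $G$ on the sphere with exactly one crossing, and remove a small open disc around the crossing. What is left is a closed disc containing an embedded copy of $G$ minus two open arcs, each interior to an edge. This copy meets the boundary only in the ends $a_1,a_2$ of the first arc and the ends $b_1,b_2$ of the second. Because the arcs crossed, these ends alternate along the boundary.

Identifying $a_1$ with $a_2$ and $b_1$ with $b_2$ joins each cut edge back together. So $G$ embeds in $\mathcal D$, and $F_2(G)$ embeds in $\R^4$ by Theorem~\ref{thm:pinched}. Both $K_5$ and $K_{3,3}$ have crossing number one.
\end{proof}

Theorem~\ref{thm:pinched} also covers some graphs that need more crossings.

\begin{corollary}
If $X$ is a compact subset of the real projective plane that meets some projective line in at most two points, then $F_2(X)$ embeds in $\R^4$. The same conclusion holds for $X=K_{3,4}$.
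\end{corollary}

\begin{proof}
Cutting the projective plane along a line gives a disc, from which it is recovered by identifying antipodal boundary points. Any two antipodal pairs alternate, so $X$ embeds in $\mathcal D$.

For $K_{3,4}$, take the center of the disc and the two pinch points as one class of vertices. The radii to $a_1,b_1,a_2,b_2$ cut the disc into four sectors. Put one vertex inside each sector and join it to the three corners of that sector.
\end{proof}

\subsection{Graphs for which there is no embedding}

\begin{remark}
Theorem~I is false for crossing number two. Let $G$ consist of two copies $G_1,G_2$ of $K_5$ sharing one vertex. Then $(x,y)\mapsto\{x,y\}$ embeds $G_1\times G_2$ in $F_2(G)$. By Ummel's theorem~\cite{Ummel}, $F_2(G)$ does not embed in $\R^4$.
\end{remark}

For a second obstruction we use the homological van Kampen--Flores theorem of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner~\cite{GPPTW}. Let $K$ be the $2$-skeleton of the simplex with vertices $0,1,\dots,6$, and take coefficients in $\Z_2$. The theorem says that there is no chain map from the simplicial chains of $K$ to the singular chains of $\R^4$ that sends each vertex to a point and sends disjoint simplices to chains with disjoint supports.

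\begin{proposition}\label{prop:K7}
If $G$ has a $K_7$ minor, then $F_2(G)$ does not embed in $\R^4$.
\end{proposition}

\begin{proof}
For vertices or edges $\alpha,\beta$ of $G$, let $\alpha\beta$ be the cell $\{\{x,y\}:x\in\alpha,\ y\in\beta\}$, regarded as a $\Z_2$-chain in a triangulation of $F_2(G)$. We make one exception: $ee=0$ for each edge $e$. Extending bilinearly gives a commutative product of chains with
\[
\partial(\alpha\beta)=(\partial\alpha)\beta+\alpha(\partial\beta).
\]

Choose disjoint connected subgraphs $B_0,\dots,B_6$ and one connecting edge between each two of them. Pick a vertex $v_i\in B_i$. Let $p_{ij}$ be a path from $v_i$ to $v_j$ within $B_i$, $B_j$ and their connecting edge, and write $p_i=p_{0i}$. For $1\le i<j<k\le6$ define
\begin{gather*}
\gamma(0)=v_0v_0,\qquad \gamma(i)=v_0v_i,\qquad \gamma(0i)=v_0p_i,\qquad \gamma(ij)=v_ip_j+v_jp_i,\\
\gamma(0ij)=p_ip_j,\qquad \gamma(ijk)=p_{ij}(p_i+p_k+p_{ik})+p_{ik}(p_i+p_j),
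\end{gather*}
where each formula is used for all admissible values of the indices appearing in it. This is a chain map. The only case that is not immediate is
\[
\partial\gamma(ijk)=(v_i+v_j)(p_i+p_k)+(v_i+v_k)(p_i+p_j)=\gamma(ij)+\gamma(ik)+\gamma(jk).
\]

For a simplex $\sigma$ of $K$, take the union of the $B_i$ with $i\in\sigma\cup\{0\}$ and of their connecting edges, and let $U_\sigma$ be this union with $B_0$ removed. Every pair in the support of $\gamma(\sigma)$ is contained in $U_\sigma\cup B_0$. If $0\notin\sigma$, every such pair also has a point in $U_\sigma$.

Let $\sigma,\tau$ be disjoint, say with $0\notin\sigma$. Then $U_\sigma$ misses $U_\tau\cup B_0$, so $\gamma(\sigma)$ and $\gamma(\tau)$ have disjoint supports. Composing $\gamma$ with an embedding of $F_2(G)$ in $\R^4$ would contradict the theorem quoted above.
\end{proof}

\subsection{Circle-like continua}

A continuum is \emph{circle-like} if it is an inverse limit of circles with surjective bonding maps. In view of Lemma~\ref{lem:limit}, we study the maps of $M$ induced by maps of $\Si$.

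\begin{lemma}\label{lem:one}
If $f\colon\Si\to\Si$ has degree one, then $F_2(f)$ is approximable.
\end{lemma}

\begin{proof}
Identify $\C^*$ with $(\R/\Z)\times\R$, so that $\Si$ is the level $t=0$. Write $f(\theta)=\theta+p(\theta)$ with $p\colon\R/\Z\to\R$ continuous. Let $h_\varepsilon$ be the shear $(\theta,t)\mapsto(\theta,t+\varepsilon p(\theta))$ followed by the shear $(\theta,t)\mapsto(\theta+t/\varepsilon,t)$. This is a homeomorphism of $\C^*$, and
\[
h_\varepsilon(\theta,0)=(f(\theta),\varepsilon p(\theta)).
\]
So the homeomorphisms $F_2(h_\varepsilon)$ converge to $F_2(f)$ uniformly on $M$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:power}
If $f(z)=z^d$ with $d\geq2$, then $F_2(f)$ is approximable.
\end{lemma}

\begin{proof}
Let $W=\R\times\R\times\C$ and $Jc=-\bar c$. The map
\[
q\colon W\to N,\qquad q(m,a,c)=\bigl(e^{\pi im}(a+i\re c),\ e^{2\pi im+\im c}\bigr),
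\]
is a covering whose deck group is generated by $\tau(m,a,c)=(m+1,-a,Jc)$. The pair $\{e^{\pi im+i\theta},e^{\pi im-i\theta}\}$ equals $q(m,2\cos\theta,0)$. Hence $M$ consists of the points $q(m,a,0)$ with $|a|\le2$, and
\begin{equation}\label{eq:power}
F_2(f)\bigl(q(m,a,0)\bigr)=q\bigl(dm,T(a),0\bigr).
\end{equation}
Here $T$ is the polynomial with $T(2\cos\theta)=2\cos d\theta$. It satisfies $T(-a)=(-1)^dT(a)$.

We first separate the points identified by $T$. Define
\[
L(m,a,c)=
\begin{cases}
\bigl(dm,\ T(a)+\re c,\ a+i\im c\bigr) & \text{if $d$ is odd},\\
\bigl(dm,\ T(a)+\im c,\ e^{\pi im}(a+i\re c)\bigr) & \text{if $d$ is even}.
\end{cases}
\]
In both cases $L$ is a homeomorphism of $W$, and substitution gives $L\tau=\tau^dL$.

Next we separate the $d$ sheets in the direction of $m$. Choose distinct points $c_j\in\C$, indexed by $j\in\Z/d\Z$. The space of ordered $d$-tuples of distinct points of $\C$ is path connected. So there are paths $s_j\colon[0,1]\to\C$ from $c_j$ to $Jc_{j+1}$, and a number $\beta>0$, such that $|s_j(t)-s_k(t)|\geq2\beta$ for all $t$ whenever $j\neq k$. The formula $s(j+t)=J^js_j(t)$, for $j\in\Z$ and $t\in[0,1]$, defines a bounded continuous map $s\colon\R\to\C$ with
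\begin{equation}\label{eq:braid}
s(m+d)=J^ds(m),\qquad |s(m+j)-J^js(m)|\geq2\beta\quad\text{if } d\nmid j .
\end{equation}
For $\varepsilon>0$ put
\[
H(m,a,c)=\Bigl(m,\ a,\ \varepsilon\,s(m)+\varepsilon\beta\,\frac{c}{1+|c|}\Bigr).
\]
The map $H$ is injective and commutes with $\tau^d$. By~\eqref{eq:braid}, an equality $H(x')=\tau^jH(x)$ forces $d\mid j$, and then $x'=\tau^jx$.

Since $HL\tau=\tau^dHL$, the formula $h(q(x))=q(HL(x))$ defines a continuous map $h\colon N\to N$. Suppose that $HL(x')=\tau^jHL(x)$. Then $j=dk$ for some $k$, and $L(x')=\tau^{dk}L(x)=L(\tau^kx)$, so $q(x')=q(x)$. Thus $h$ is injective.

Finally, $HL(m,a,0)=(dm,T(a),c')$ with $|c'|\le\varepsilon(\sup|s|+\beta)$. By~\eqref{eq:power}, $h$ converges to $F_2(f)$ uniformly on $M$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem II]
Write $X=\varprojlim(\Si,f_k)$. A map of degree zero factors through an interval. So if infinitely many $f_k$ have degree zero, then $X$ is an inverse limit of intervals. Such a continuum is planar by Bing's theorem~\cite{Bing}, and $F_2(X)\subset F_2(\C)\cong\R^4$.

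Otherwise, after discarding finitely many terms, every $f_k$ has nonzero degree. A map of degree $d\neq0$ is a map of degree one followed by $z\mapsto z^d$, as one sees by dividing a lift by $d$. For $d<0$, the latter map is $z\mapsto z^{|d|}$ followed by complex conjugation, which is a homeomorphism of $\C^*$. By Lemmas~\ref{lem:one} and~\ref{lem:power} and Remark~\ref{rem:comp}, every $F_2(f_k)$ is approximable. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{corollary}
The dyadic solenoid is a nonplanar continuum whose second symmetric product embeds in $\R^4$.
\end{corollary}

\begin{proof}
It is circle-like. Its first \v{C}ech cohomology group is $\Z[\frac12]$, whereas that of a plane continuum is free abelian by Alexander duality.
\end{proof}

\section{Conclusions and further questions}

An embedding of $F_2(X)$ in $\R^4$ does not force $X$ to be planar, even when $X$ is a finite graph. For the Kuratowski graphs the symmetric square embeds in $\R^4$ although the Cartesian square does not. We have not characterized the graphs with this property, and Theorem~I and Proposition~\ref{prop:K7} leave exactly one complete graph undecided.

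\begin{enumerate}
\item Does $F_2(K_6)$ embed in $\R^4$?
\item Which finite graphs $G$ have $F_2(G)$ embeddable in $\R^4$? Is there one that does not embed in $\mathcal D$?
\end{enumerate}

The proof of Theorem~I uses the two local cut points of $\mathcal D$, while the nonplanar examples of Theorem~II are not locally connected. This suggests two more questions.

\begin{enumerate}
\setcounter{enumi}{2}
\item Let $X$ be a locally connected continuum without local cut points. If $F_2(X)$ embeds in $\R^4$, must $X$ be planar?
\item Is there a nonplanar continuum whose second symmetric product embeds in $\R^3$?
\end{enumerate}

\end{document}
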